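\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{de}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\h}{\mathfrak h}
\newcommand{\1}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ell}{\operatorname{Ell}}

\begin{document}

\begin{center}
{\Large\bf Elliptic genera of superconformal field theories\\[1mm]
and $SU$-manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the elliptic genus of every unitary $N=(2,2)$ superconformal field theory of Calabi--Yau type with central charge $3d$ is the elliptic genus of a closed almost complex $2d$-manifold with trivial canonical bundle. It therefore lifts to topological Jacobi forms, as the Segal--Stolz--Teichner conjecture predicts. We also prove that the Witten index of an $N=(4,4)$ theory of central charge $6k$ is divisible by $24/\gcd(k,24)$. No rationality or $C_2$-cofiniteness is assumed.
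\end{abstract}

\section{Introduction}

The elliptic genus is a basic link between superconformal field theory and geometry (see for example \cite{KYY}, \cite{Gr}, \cite{To}, \cite{We}). According to the conjecture of Segal, Stolz and Teichner \cite{ST}, it should come from a topological modular form. Not every integral modular form does, so the conjecture imposes divisibility conditions on field theories. For holomorphic theories these were studied in \cite{GJ} and \cite{LP}.

An $N=(2,2)$ theory has a $U(1)$-current, and its elliptic genus is a weak Jacobi form \cite{KYY}. The expected refinement then lies in the spectrum $\mathrm{TJF}$ of topological Jacobi forms. Lin and Yamashita \cite{LY} constructed this refinement for $SU(d)$-manifolds, together with an analogue for $Sp(k)$-manifolds. They deduced divisibility properties of Euler numbers which do not follow from the theory of Jacobi forms when $d\equiv2\pmod 8$, and for every $k$. Their proofs use the manifold. For abstract $N=(2,2)$ theories, the case $d=2$ is covered by the theorem that the elliptic genus is either zero or that of a $K3$ surface \cite{We}. We know of no proof of the prediction for general $d$, and we give one in this paper.

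Let $F$ be a unitary $N=(2,2)$ full vertex operator superalgebra with both central charges equal to $3d$. We say that $F$ is of {\em Calabi--Yau type} if its charges are integral and determine the parity, and its partition function is invariant under $\tau\mapsto-1/\tau$ (see Section 3). Let $C(h,Q,p)$ be the space of states of weights $(h,p/2)$ and charges $(Q,p)$. With $q=e^{2\pi i\tau}$ and $\zeta=e^{2\pi iz}$, the elliptic genus of $F$ is
\begin{equation}\label{genus}
\varphi_F(\tau,z)=\sum_{h,Q,p}(-1)^{Q+p}\dim C(h,Q,p)\,q^{h-Q/2}\zeta^{Q-d/2}.
\end{equation}
The Witten index and the signature are
$$\chi(F)=\varphi_F(\tau,0),\qquad
\operatorname{sig}(F)=\sum_{Q,p}(-1)^p\dim C(Q/2,Q,p).$$
Our results are as follows.

\begin{main}\label{T1}
Let $F$ be of Calabi--Yau type with central charge $3d$.

(i) There is a closed connected almost complex manifold $M$ of real dimension $2d$ with trivial canonical bundle such that $\varphi_F=\Ell(M)$. In particular $\varphi_F$ is the Jacobi form underlying an element of $\pi_{2d}\mathrm{TJF}_d$.

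(ii) $\chi(F)$ is divisible by $2^v\cdot3/\gcd(d,3)$, where $v=0,3,3,1,1,3,2,2$ for $d\equiv0,1,\dots,7\pmod 8$ respectively.

(iii) If $d\equiv2\pmod4$, then $\operatorname{sig}(F)$ is divisible by $16$.
\end{main}

\begin{main}\label{T2}
Let $F$ be of Calabi--Yau type with central charge $6k$. Assume that the left current is the Cartan element of an $sl_2$-triple of left currents, as it is for an $N=(4,4)$ theory. Then the coefficient of $q^n\zeta^\ell$ in $\varphi_F$ is even for all $n$ and all odd $\ell$, and
$$\frac{24}{\gcd(k,24)}\ \Big|\ \chi(F).$$
\end{main}

Thus the elliptic genus cannot distinguish these theories from almost complex manifolds. Part (iii) of Theorem \ref{T1} is the analogue of the theorems of Rokhlin and Ochanine \cite{Oc}. The divisor in Theorem \ref{T2} is the one found for $Sp(k)$-manifolds in \cite{LY}, and for hyperk\"ahler manifolds it follows from \cite{Sa}. Modularity alone gives only $12/\gcd(k,12)$.

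We should be clear about what is not proved. Our method says nothing about the conjectures of \cite{GJ} and \cite{LP} for theories without currents. We do not construct a canonical lift of $\varphi_F$, nor a lift to the $Sp(1)$-equivariant spectrum of \cite{LY}. We also do not show that every genus allowed by our theorems is realized by a field theory.

The proof has three ingredients. Modular invariance produces a spectral flow operator. Its three-point function defines a nondegenerate form on the chiral states of middle charge, which is alternating when $d\equiv2\pmod4$. Finally, the resulting parity condition turns out to be the only obstruction to realizing a weak Jacobi form by a manifold. The first step is a standard argument in physics. The form is an extension of the pairing on the chiral ring (\cite{LVW}, \cite{Mo}). It plays the part of the quaternionic structure in the evenness theorem of Atiyah and Hirzebruch \cite{AH}, whose field-theoretic version, Kramers degeneracy, is discussed in \cite{TYY}. The last step rests on Gritsenko's description of integral Jacobi forms \cite{Gr}.

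Section 2 collects what we need about Jacobi forms, and Section 3 lists the axioms. The trace functions are studied in Section 4 and the bilinear form in Section 5. Section 6 determines the elliptic genera of $SU$-manifolds. The main theorems are proved in Section 7. In Section 8 we remove the left-moving supersymmetry, and Section 9 contains examples.

\section{Weak Jacobi forms}

Let $\h$ be the upper half plane. For $d\ge0$ let $\mathcal J_d$ be the group of holomorphic functions
$$\varphi(\tau,z)=\sum_{n\in\Z_{\ge0}}\ \sum_{\ell\in d/2+\Z}c(n,\ell)q^n\zeta^\ell,\qquad c(n,\ell)\in\Z,$$
on $\h\times\C$ which satisfy
\begin{equation}\label{jac}
\varphi(-1/\tau,z/\tau)=e^{\pi idz^2/\tau}\varphi(\tau,z).
\end{equation}
These conditions imply that $\varphi$ is even in $z$ and that
$\varphi(\tau,z+\tau)=(-1)^dq^{-d/2}\zeta^{-d}\varphi(\tau,z)$.
So $\mathcal J_d$ consists of the integral weak Jacobi forms of weight $0$ and index $d/2$. The function $\varphi(\tau,0)$ is a holomorphic modular form of weight $0$, hence a constant.

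Put
$$\vartheta(\tau,z)=q^{1/8}(\zeta^{1/2}-\zeta^{-1/2})\prod_{n\ge1}(1-q^n)(1-q^n\zeta)(1-q^n\zeta^{-1}).$$
We write $f_2,f_3,f_4,f_8$ for the forms $\phi_{0,1},\phi_{0,3/2},\phi_{0,2},\phi_{0,4}$ of \cite{Gr}, so that $f_d\in\mathcal J_d$. We have
\begin{align*}
f_2&=\zeta+10+\zeta^{-1}+O(q),&
f_3&=\frac{\vartheta(\tau,2z)}{\vartheta(\tau,z)}=\zeta^{1/2}+\zeta^{-1/2}+O(q),\\
f_4&=\zeta+4+\zeta^{-1}+O(q),&
f_8&=\frac{\vartheta(\tau,3z)}{\vartheta(\tau,z)}=\zeta+1+\zeta^{-1}+O(q).
\end{align*}

\begin{thm}[\cite{Gr}]\label{grit}
The ring $\bigoplus_d\mathcal J_d$ is generated over $\Z$ by $f_2,f_3,f_4,f_8$, and $4f_8=f_2f_3^2-f_4^2$.
\end{thm}

For $\varphi\in\mathcal J_d$ define
$$s(\varphi)=q^{d/8}\varphi(\tau,\tau/2).$$
This is a series in fractional powers of $q$ with integer coefficients, and $s$ is multiplicative. Since $\vartheta(\tau,\tau)=0$ and $\vartheta(\tau,3\tau/2)=-q^{-1}\vartheta(\tau,\tau/2)$, we have $s(f_3)=0$ and $s(f_8)=-1$. Theorem \ref{grit} then gives $s(f_4)=\pm2$. The coefficients of $f_2$ vanish unless $\ell^2\le4n+1$, so
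$$s(f_2)=q^{-1/4}\bigl(1+O(q^{1/2})\bigr).$$
Now set
$$\mathcal R_d=\begin{cases}
\{\varphi\in\mathcal J_d\mid s(\varphi)\equiv0\bmod 2\}&\text{if }d\equiv2\pmod4,\\
\mathcal J_d&\text{otherwise,}\end{cases}$$
and
$$\mathcal G=\{2f_2,\ f_3,\ f_4,\ f_2^2,\ f_2f_3,\ f_2f_4,\ f_8\}.$$

\begin{lem}\label{gens}
$\mathcal R_d$ is the $\Z$-span of the monomials of degree $d$ in $\mathcal G$.
\end{lem}

\begin{proof}
A monomial in $\mathcal G$ of degree $\equiv2\pmod4$ contains one of the factors $2f_2$, $f_3$, $f_2f_3$, $f_2f_4$. Each of these has $s\equiv0\bmod2$. Hence every monomial in $\mathcal G$ of degree $d$ lies in $\mathcal R_d$.

Conversely, write $\varphi\in\mathcal R_d$ as an integral polynomial in $f_2,f_3,f_4,f_8$. Every monomial in these four forms is a monomial in $\mathcal G$, except for $f_2^af_8^j$ with $a$ odd. The exceptions occur only when $d\equiv2\pmod4$. In that case we may subtract the other terms and assume that
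$\varphi=\sum_j\alpha_jf_2^{d/2-4j}f_8^j$. Then
$$0\equiv s(\varphi)\equiv\sum_j\alpha_j\,s(f_2)^{d/2-4j}\pmod 2.$$
The powers of $s(f_2)$ have distinct leading exponents and leading coefficient $1$. So every $\alpha_j$ is even, and $2f_2^af_8^j$ is a monomial in $\mathcal G$.
\end{proof}

The following identity is well known (cf.\ \cite{Gr}).

\begin{lem}\label{moment}
If $\varphi\in\mathcal J_{2k}$, then $k\,\varphi(\tau,0)=12\sum_{\ell>0}\ell^2c(0,\ell)$.
\end{lem}

\begin{proof}
Let $E_2=1-24q-\cdots$. The function $e^{\pi^2kE_2(\tau)z^2/3}\varphi(\tau,z)$ is invariant under $(\tau,z)\mapsto(-1/\tau,z/\tau)$. Its coefficient of $z^2$ is therefore a holomorphic modular form of weight $2$ for $SL(2,\Z)$, and so vanishes. The constant term of this coefficient is
$\frac{\pi^2k}{3}\varphi(\tau,0)-2\pi^2\sum_\ell\ell^2c(0,\ell)$.
\end{proof}

\section{Full vertex operator superalgebras}

Unitary full vertex operator superalgebras with $N=(2,2)$ supersymmetry were introduced in \cite{Mo} as a model of the Neveu--Schwarz sector. We list the properties which we use. Our results hold in any framework having these properties.

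\medskip
\noindent(F1) $F=\bigoplus_{h,\bar h\ge0}F_{h,\bar h}$ has finite dimensional homogeneous subspaces, $F_{0,0}=\C\1$, and $F_{h,\bar h}=0$ unless $h-\bar h\in\frac12\Z$. The parity of $a\in F_{h,\bar h}$ is $|a|=2(h-\bar h)$ modulo $2$. There are vertex operators
$$Y(a,x,\bar x)=\sum_{r-s\in\Z}a(r,s)x^{-r-1}\bar x^{-s-1},$$
and for $a\in F_{h,\bar h}$ the mode $a(r,s)$ has bidegree $(h-r-1,\bar h-s-1)$.

\medskip
\noindent(F2) $V=\bigoplus_hF_{h,0}$ and $\bar V=\bigoplus_{\bar h}F_{0,\bar h}$ are simple vertex operator superalgebras, in the variables $x$ and $\bar x$ respectively. The map $Y$ makes $F$ a weak module for each of them, and the two actions supercommute. Their Virasoro operators $L(0),\bar L(0)$ give the bigrading. For $u\in V_1$ the zero mode $u(0)$ is a derivation of $Y$.

\medskip
\noindent(F3) With the convention $(-x)^r(-\bar x)^s=(-1)^{r-s}x^r\bar x^s$, skew symmetry holds:
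$$Y(a,x,\bar x)b=(-1)^{|a||b|}e^{xL(-1)+\bar x\bar L(-1)}Y(b,-x,-\bar x)a.$$

\medskip
\noindent(F4) $F$ has a positive definite Hermitian form, linear in the first variable, for which $L(n)^\dagger=L(-n)$ and $\bar L(n)^\dagger=\bar L(-n)$. There is an antilinear bijection $a\mapsto a^*$ commuting with both Virasoro algebras. If $a\in F_{h,\bar h}$ is killed by $L(1)$ and $\bar L(1)$, then $a(r,s)^\dagger$ is a nonzero multiple of $a^*(2h-2-r,2\bar h-2-s)$.

\medskip
\noindent(F5) $V$ and $\bar V$ contain $N=2$ superconformal structures of central charge $3d$. Their modes satisfy $J(n)^\dagger=J(-n)$ and $G^+(r)^\dagger=G^-(-r)$, and likewise with bars. The map $*$ changes the sign of both charges $J(0)$ and $\bar J(0)$.

\medskip
Among the $N=2$ relations we use
\begin{gather*}
[J(m),J(n)]=dm\,\delta_{m+n,0},\qquad [L(m),J(n)]=-nJ(m+n),\\
[J(0),G^\pm(r)]=\pm G^\pm(r),\qquad
\{G^\pm(-\tfrac12),G^\mp(\tfrac12)\}=2L(0)\mp J(0).
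\end{gather*}
The last relation and positivity give
\begin{equation}\label{bound}
2L(0)\pm J(0)\ge0,\qquad 2\bar L(0)\pm\bar J(0)\ge0.
\end{equation}
For $\tau,\tau'\in\h$ and $z,z'\in\C$ put $q'=e^{2\pi i\tau'}$, $\zeta'=e^{2\pi iz'}$ and
$$Z(\tau,z;\tau',z')=\tr_F\,q^{L(0)-d/8}\zeta^{J(0)}q'^{\,\bar L(0)-d/8}\zeta'^{\,\bar J(0)}.$$
The physical partition function is the restriction to $\tau'=-\bar\tau$, $z'=-\bar z$.

\begin{de}\label{CY}
Let $d$ be a positive integer. We call $F$ of Calabi--Yau type if the following hold.

(1) $J(0)$ and $\bar J(0)$ have integer eigenvalues, and the parity operator is $(-1)^{J(0)+\bar J(0)}$.

(2) $Z$ converges absolutely, and
\begin{equation}\label{S}
Z\Bigl(-\frac1\tau,\frac z\tau;-\frac1{\tau'},-\frac{z'}{\tau'}\Bigr)
=e^{\pi id(z^2/\tau+z'^2/\tau')}Z(\tau,z;\tau',z').
\end{equation}
\end{de}

No Ramond sector is postulated. We write $C(h,p)=\bigoplus_QC(h,Q,p)$. By (\ref{bound}), the vectors of $C(h,p)$ and their images under $*$ are killed by $\bar L(n)$ and $\bar J(n)$ for all $n>0$.

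\section{Trace functions}

In Sections 4 and 5 we assume that $F$ is of Calabi--Yau type.

\begin{lem}\label{flow}
(1) $\dim C(h,Q,p)=\dim C(h,-Q,d-p)$.

(2) There is a nonzero $\Omega\in C(0,0,d)\subset\bar V$. It satisfies $\bar L(-1)\Omega=\bar J(-1)\Omega$.
\end{lem}

\begin{proof}
The function $Z$ has period $1$ in $z$ and in $z'$. Replacing $z$ by $z+\tau$ in (\ref{S}) does not change the left side. Hence
\begin{equation}\label{ell}
Z(\tau,z+\tau;\tau',z')=q^{-d/2}\zeta^{-d}Z(\tau,z;\tau',z'),
\end{equation}
and the same holds in the primed variables. Comparing coefficients, we see that the dimensions of the joint eigenspaces are invariant under the map
$(\bar h,p)\mapsto(\bar h+p+d/2,\,p+d)$
on right weight and right charge.

The map $*$ takes $C(h,Q,p)$ onto the space with weights $(h,p/2)$ and charges $(-Q,-p)$. The map just described takes $(p/2,-p)$ to $((d-p)/2,d-p)$. This proves (1).

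Taking $h=Q=p=0$ in (1) gives $\Omega$. Finally
$$\|(\bar L(-1)-\bar J(-1))\Omega\|^2=(d-2d+d)\|\Omega\|^2=0.\qedhere$$
\end{proof}

\begin{prop}\label{isjac}
$\varphi_F\in\mathcal J_d$.
\end{prop}

\begin{proof}
On $C(h,Q,p)$, condition (1) of Definition \ref{CY} says that $2h-p\equiv Q+p\pmod 2$. So $h-Q/2$ is an integer, and it is nonnegative by (\ref{bound}). Thus (\ref{genus}) has the required shape.

The operator $\bar G^+(-\frac12)$ has square zero and raises $\bar J(0)$ by one. It commutes with $L(0)$, $J(0)$ and $2\bar L(0)-\bar J(0)$. It is exact on each eigenspace of the last operator with nonzero eigenvalue, so these eigenspaces cancel in a trace weighted by $(-1)^{\bar J(0)}$. Therefore, for every $\tau'$,
\begin{equation}\label{spec}
\varphi_F(\tau,z)=\zeta^{-d/2}q^{d/8}q'^{\,d/8}\,Z(\tau,u;\tau',u'),\quad
u=z+\frac{1-\tau}2,\quad u'=\frac{1-\tau'}2.
\end{equation}
In particular $\varphi_F$ is holomorphic.

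Now replace $(\tau,z,\tau')$ in (\ref{spec}) by $(-1/\tau,z/\tau,-1/\tau')$. Then $u$ becomes $(u+\tau)/\tau$ and $u'$ becomes $-(u'-1)/\tau'$. By (\ref{S}), (\ref{ell}) and periodicity,
$$\varphi_F(-1/\tau,z/\tau)=e^{\pi id(A+A')}Z(\tau,u;\tau',u'),$$
where
\begin{align}
A&=-\frac z\tau-\frac1{4\tau}+\frac{(u+\tau)^2}\tau-\tau-2u
=\frac{z^2}\tau-z+\frac\tau4-\frac12,\label{A}\\
A'&=-\frac1{4\tau'}+\frac{(u'-1)^2}{\tau'}=\frac{\tau'}4+\frac12.\label{A'}
\end{align}
Comparison with (\ref{spec}) gives (\ref{jac}).
\end{proof}

\section{A bilinear form on chiral states}

Assume in this section that $d=2m$ is even, and fix $\Omega$ as in Lemma \ref{flow}. We write $Y(\Omega,\bar x)=\sum_n\Omega(n)\bar x^{-n-1}$.

\begin{lem}\label{lead}
Let $0\ne a\in C(h,m)$ and $b=\Omega(m-1)a^*$. Then $0\ne b\in C(h,m)$, and
$Y(\Omega,\bar x)a^*=\bar x^{-m}(b+O(\bar x))$.
If $L(1)a=0$, then $L(1)b=0$.
\end{lem}

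\begin{proof}
The vectors $u\in\bar V$ with $Y(u,\bar x)a^*=0$ form an ideal of $\bar V$ (see Proposition 4.5.11 of \cite{LL}; the proof is the same for superalgebras). This ideal does not contain $\1$, so it is zero. Hence
$Y(\Omega,\bar x)a^*=\bar x^{\,t}(b'+O(\bar x))$
for some integer $t$ and some $b'\ne0$.

We have $\bar L(-1)\Omega=\bar J(-1)\Omega$. Also $\bar J(n)a^*=0$ for $n>0$, and $\bar J(0)a^*=-ma^*$. The formula for a normally ordered product gives
$$\frac{d}{d\bar x}Y(\Omega,\bar x)a^*
=\Bigl(-\frac m{\bar x}+\sum_{n<0}\bar J(n)\bar x^{-n-1}\Bigr)Y(\Omega,\bar x)a^*.$$
The leading terms show that $t=-m$, so $b'=b$. The vector $b$ has right weight $m/2+m-m=m/2$ and right charge $2m-m=m$. The assertions about left weight and $L(1)$ hold because $\Omega(m-1)$ commutes with the left Virasoro algebra.
\end{proof}

Let $P(h)$ be the kernel of $L(1)$ on $C(h,m)$. It is zero unless $2h\in\Z$. For $a,b\in P(h)$ define
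$$B(a,b)=\bigl(a(2h-1,-1)b,\ \Omega\bigr).$$
Since $\Omega\in F_{0,m}$, this means that
$(Y(a,x,\bar x)b,\Omega)=B(a,b)x^{-2h}$.

\begin{thm}\label{form}
The bilinear form $B$ on $P(h)$ is nondegenerate and satisfies
$$B(a,b)=(-1)^mB(b,a).$$
It is invariant under $u(0)$ for every $u\in V_1$.
\end{thm}

\begin{proof}
Take the inner product of (F3) with $\Omega$. The exponential drops out because $L(1)\Omega=\bar L(1)\Omega=0$. Both $a$ and $b$ have parity $2h-m$, so
$$B(a,b)=(-1)^{2h-m}(-1)^{2h}B(b,a)=(-1)^mB(b,a).$$

Let $0\ne a\in P(h)$, and let $b\in P(h)$ be given by Lemma \ref{lead}. By (F4) the adjoint of $a(2h-1,-1)$ is $\kappa\,a^*(-1,m-1)$ with $\kappa\neq0$. The vector $a^*(-1,m-1)\Omega$ is the coefficient of $x^0\bar x^{-m}$ in
$$Y(a^*,x,\bar x)\Omega=\pm e^{xL(-1)+\bar x\bar L(-1)}Y(\Omega,-\bar x)a^*.$$
By Lemma \ref{lead} this coefficient is $\pm b$. Hence $B(a,b)=\pm\bar\kappa\|b\|^2\ne0$, and $B$ is nondegenerate.

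Finally let $u\in V_1$. Then $L(1)u=0$, since $L(1)u\in\C\1$ is orthogonal to $\1$. So $u(0)$ commutes with both Virasoro algebras and with $\bar J(0)$, and it preserves $P(h)$. Its adjoint is a multiple of $u^*(0)$, which kills $\Omega=\Omega(-1)\1$. As $u(0)$ is a derivation of $Y$, we get
$B(u(0)a,b)+B(a,u(0)b)=0$.
\end{proof}

By unitarity,
\begin{equation}\label{dec}
C(h,m)=\bigoplus_{j\ge0}L(-1)^jP(h-j).
\end{equation}
Here $L(-1)^j$ is injective on $P(h-j)$, except when $h=j>0$, in which case it is zero. The decomposition commutes with $u(0)$ for $u\in V_1$.

\begin{prop}\label{parity}
$\varphi_F\in\mathcal R_d$.
\end{prop}

\begin{proof}
By Proposition \ref{isjac} we may assume that $m$ is odd. From (\ref{genus}),
\begin{equation}\label{sF}
s(\varphi_F)\equiv q^{-d/8}\sum_{h,p}\dim C(h,p)\,q^h\pmod2.
\end{equation}
By Lemma \ref{flow} the terms for $p$ and $d-p$ are equal, so only $p=m$ contributes. Each $P(h)$ carries a nondegenerate alternating form by Theorem \ref{form}, and so has even dimension. By (\ref{dec}) the same is true of $C(h,m)$.
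\end{proof}

\section{Elliptic genera of $SU$-manifolds}

By an $SU$-manifold we mean a closed stably almost complex manifold with trivial determinant bundle. Let $M$ be one of real dimension $2d$, and regard its stable tangent bundle $T$ as a virtual bundle of rank $d$. Its elliptic genus is
$$\Ell(M)=\zeta^{-d/2}\int_M\operatorname{td}(T)\operatorname{ch}
\bigotimes_{n\ge1}\Bigl(\Lambda_{-\zeta q^{n-1}}T^*\otimes\Lambda_{-\zeta^{-1}q^n}T
\otimes S_{q^n}(T\oplus T^*)\Bigr).$$
It is known that $\Ell$ is a ring homomorphism from the $SU$-bordism ring to $\bigoplus_d\mathcal J_d$ (see \cite{Gr}, \cite{To}, \cite{LY}). Its value at $z=0$ is the Chern number $c_d[M]$. For a complex manifold its $q^0$-term is $\sum_p(-1)^p\chi(\Omega_M^p)\zeta^{p-d/2}$.

\begin{thm}\label{SU}
The elliptic genera of $SU$-manifolds of real dimension $2d$ are exactly the elements of $\mathcal R_d$.
\end{thm}

\begin{proof}
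The series $q^{d/8}s(\Ell(M))$ is the index of the Dirac operator twisted by
$$\bigotimes_{n\ge1}\Lambda_{-q^{n-1/2}}(T\oplus T^*)\otimes S_{q^n}(T\oplus T^*).$$
The coefficients of this series of bundles are complexifications of real virtual bundles. Their indices are even when $2d\equiv4\pmod8$ by \cite{AH}. So $\Ell(M)\in\mathcal R_d$.

Let $\mathcal E$ be the image of $\Ell$. By Lemma \ref{gens} it remains to show that $\mathcal G\subset\mathcal E$. We use Theorem \ref{grit} in each degree. At $z=0$ the forms $f_2,f_3,f_4,f_8$ take the values $12,2,6,3$.

\smallskip
{\em Degree 2.} A $K3$ surface has genus $2f_2$.

\smallskip
{\em Degree 3.} Here $\Ell(M)=\frac12c_3[M]f_3$. The quintic in $\PP^4$ and the bicubic in $\PP^2\times\PP^2$ have $c_3=-200$ and $c_3=-162$. Since $\gcd(100,81)=1$, we get $f_3\in\mathcal E$.

\smallskip
{\em Degree 4.} For a complex manifold with $\Ell(M)=af_2^2+bf_4$ we have $a=\chi(\mathcal O_M)$ and $144a+6b=c_4[M]$. We use the following three fourfolds.
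$$\begin{array}{l|c|c}
M&c_4[M]&(a,b)\\ \hline
K3\times K3&576&(4,0)\\
\text{Hilbert square of a }K3\text{ surface}&324&(3,-18)\\
\text{complete intersection }(2,5)\subset\PP^6&2190&(2,317)
\end{array}$$
The span of these pairs contains $(1,18)$, and therefore $(0,72)$ and $(0,281)$. So it is all of $\Z^2$, and $f_2^2,f_4\in\mathcal E$.

\smallskip
{\em Degree 5.} Here $\Ell(M)=\frac1{24}c_5[M]f_2f_3$, and we already have $2f_2f_3\in\mathcal E$. The coefficient of $H^5$ in $(1+H)^9(1+3H)^{-3}$ is $-360$. So a smooth intersection of three cubics in $\PP^8$ has $c_5=-27\cdot360=-24\cdot405$. As $405$ is odd, $f_2f_3\in\mathcal E$.

\smallskip
{\em Degree 6.} Let $M$ be a smooth hypersurface of degree $(3,3,4)$ in $\PP^2\times\PP^2\times\PP^3$. Then $\chi(\mathcal O_M)=2$. Serre duality, the Euler sequences and the normal sequence give
$$\chi(\Omega_M^1)=\chi(T_M)=(9+9+16-3\cdot2)-(10\cdot10\cdot35-1)=-3471.$$
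Write $\Ell(M)=af_2^3+bf_2f_4+ef_3^2$. The coefficients of $q^0\zeta^{-3}$ and $q^0\zeta^{-2}$ give $a=2$ and $30a+b=3471$. So $b$ is odd. The forms $2f_2^3$, $2f_2f_4$ and $f_3^2$ already lie in $\mathcal E$, and hence so does $f_2f_4$.

\smallskip
{\em Degree 8.} Let $M$ be the Grassmannian of $2$-planes in $\C^6$, with tautological bundle $S$. Its tangent bundle is $6S^*-S^*\otimes S$. Since $S$ and $S^*$ are isomorphic as real bundles,
$$T=3S^*+3S-S^*\otimes S$$
is another stable complex structure on $M$, and it has $c_1=0$. Modulo $2$, the number $c_8[M]$ of this structure is the Euler characteristic $15$, so it is odd. Now $\Ell(M)$ is an integral combination of $f_8$ and the forms
$$f_2^4,\quad f_2^2f_4,\quad f_4^2,\quad f_2f_3^2.$$
These four forms lie in $\mathcal E$ and have even values at $z=0$. Hence $\mathcal E$ contains an odd multiple of $f_8$. It also contains $4f_8=f_2f_3^2-f_4^2$, so $f_8\in\mathcal E$.
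\end{proof}

\begin{lem}\label{strict}
For $d\ge1$, every element of $\mathcal R_d$ is the elliptic genus of a closed connected almost complex manifold with trivial canonical bundle.
\end{lem}

\begin{proof}
Since $\mathcal R_1=0$, a torus serves when $d=1$. Let $d\ge2$, and choose a nonempty $SU$-manifold $M$ with the given genus. By taking connected sums we may assume that $M$ is connected.

Give $S^2\times S^{2d-2}$ and $S^1\times S^{2d-1}$ bounding stable framings. A connected sum with one of them preserves the bordism class, and changes the Euler characteristic by $2$ or $-2$ respectively. The Euler characteristic is congruent to $c_d[M]$ modulo $2$, so we can make the two numbers equal. The stable complex structure then comes from an almost complex structure \cite{Th}, and its first Chern class is zero.
\end{proof}

\section{The main theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
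By Propositions \ref{isjac} and \ref{parity} we have $\varphi_F\in\mathcal R_d$, and Lemma \ref{strict} provides $M$. Lin and Yamashita \cite{LY} attach to every closed $2d$-manifold with a tangential $SU(d)$-structure an element of $\pi_{2d}\mathrm{TJF}_d$ whose underlying Jacobi form is $\Ell(M)$. This proves (i).

By Lemma \ref{gens} it is enough to check (ii) and (iii) on monomials in $\mathcal G$. The relevant values are as follows.
$$\begin{array}{l|ccccccc}
&2f_2&f_3&f_4&f_2^2&f_2f_3&f_2f_4&f_8\\ \hline
\text{degree}&2&3&4&4&5&6&8\\
\text{value at }z=0&24&2&6&144&24&72&3\\
q^0\text{-term at }z=\frac12&16&0&2&64&0&16&-1
\end{array}$$
The value of a monomial at $z=0$ is divisible by $3$ unless the monomial is a power of $f_3$. If this value is not divisible by $8$, then the monomial is a power of $f_8$ times at most two factors from $\{f_3,f_4\}$. With zero, one or two such factors, the degree modulo $8$ lies in $\{0\}$, $\{3,4\}$ or $\{6,7,0\}$ respectively. This gives (ii).

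If $d\equiv2\pmod4$, then $\operatorname{sig}(F)$ is, up to sign, the $q^0$-term of $\varphi_F(\tau,\frac12)$. Every monomial of degree $d$ contains one of $2f_2$, $f_3$, $f_2f_3$, $f_2f_4$. The last row of the table gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Here $d=2k$. The zero modes of the triple make each $C(h,p)$ a finite dimensional $sl_2$-module with Cartan element $J(0)$. So $\dim C(h,Q,p)=\dim C(h,-Q,p)$. Together with Lemma \ref{flow} this gives
$$\dim C(h,Q,p)=\dim C(h,Q,d-p).$$
Hence the coefficient $c(n,\ell)$ of $\varphi_F$ satisfies
\begin{equation}\label{mid}
c(n,\ell)\equiv\dim C(n+Q/2,Q,k)\pmod 2,\qquad Q=\ell+k.
\end{equation}

By Theorem \ref{form}, $P(h)$ has a nondegenerate invariant form of symmetry $(-1)^k$. The irreducible $sl_2$-module of highest weight $\lambda$ has an invariant form, unique up to scale, of symmetry $(-1)^\lambda$. Its multiplicity space in $P(h)$ therefore has a nondegenerate form of symmetry $(-1)^{k+\lambda}$. So the multiplicity is even when $k+\lambda$ is odd.

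By (\ref{dec}) the same holds for $C(h,k)$. Thus $C(h,Q,k)$ has even dimension whenever $Q-k$ is odd, and (\ref{mid}) shows that $c(n,\ell)$ is even for odd $\ell$. Every term $\ell^2c(0,\ell)$ is then even, and Lemma \ref{moment} gives $24\mid k\chi(F)$.
\end{proof}

\section{Theories with $N=(0,2)$ supersymmetry}

The left-moving supercurrents were used only through the inequality $2L(0)\ge J(0)$. So the argument also applies to heterotic theories.

Keep the right-moving assumptions. On the left, assume only that $V$ has central charge $2d+r$ and contains a Hermitian current $J$ of level $r\in\Z_{>0}$, whose charge is reversed by $*$. In $Z$, replace $L(0)-d/8$ by $L(0)-(2d+r)/24$. In (\ref{S}), replace $dz^2/\tau$ by $rz^2/\tau$. Assume that Definition \ref{CY} holds in this form. Define $\varphi_F$ by (\ref{genus}) with $\zeta^{Q-r/2}$ in place of $\zeta^{Q-d/2}$, and put
$$\epsilon(\tau,z)=(\zeta^{-1/2}-\zeta^{1/2})\prod_{n\ge1}(1-q^n\zeta)(1-q^n\zeta^{-1}).$$

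\begin{thm}
Suppose that $C(h,Q,p)=0$ for $h<Q/2$. This is automatic if $r\le7$. Then $\varphi_F=\epsilon^{\,r-d}\Ell(M)$ for some $M$ as in Theorem \ref{T1}.
\end{thm}

\begin{proof}
On $C(h,Q,p)$ the number $h-Q/2$ is an integer. The Sugawara inequality $h\ge Q^2/2r$ shows that it is at least $-r/8$. This proves the assertion about $r\le7$.

Lemma \ref{flow} and the construction of $B$ are unchanged. In the proof of Proposition \ref{isjac}, the exponent $d(A+A')$ becomes $rA+dA'$. By (\ref{A}) and (\ref{A'}), the function $q^{(r-d)/12}\varphi_F$ acquires the factor $(-i)^{r-d}e^{\pi irz^2/\tau}$ under $(\tau,z)\mapsto(-1/\tau,z/\tau)$. The function $q^{1/12}\epsilon=-\vartheta/\eta$ acquires the factor $-ie^{\pi iz^2/\tau}$. Hence $\varphi=\epsilon^{\,d-r}\varphi_F$ satisfies (\ref{jac}).

If $r\le d$, then clearly $\varphi\in\mathcal J_d$. Suppose $r>d$. Then $\varphi_F\prod_{n\geq1}(1-q^n)^{2(d-r)}$ is a weak Jacobi form of weight $d-r<0$. Its first nonzero Taylor coefficient at $z=0$ is a holomorphic modular form, so it vanishes there to order at least $r-d$. The zeros of $\epsilon$ are simple and lie at $\Z+\Z\tau$, so $\varphi$ is holomorphic. Its coefficients are integers, because $\epsilon$ is $\zeta^{-1/2}(1-\zeta)$ times a unit of $\Z[\zeta^{\pm1}][[q]]$. So again $\varphi\in\mathcal J_d$.

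If $d\equiv2\pmod4$, the argument of Proposition \ref{parity} shows that $\varphi_F(\tau,\tau/2)$ has even coefficients. Since $q^{1/4}\epsilon(\tau,\tau/2)$ is a unit of $\Z[[q^{1/2}]]$, we get $s(\varphi)\equiv0\bmod2$. Thus $\varphi\in\mathcal R_d$ in all cases, and Lemma \ref{strict} applies.
\end{proof}

\section{Examples}

For each $j\ge0$ the form $f_2f_8^{\,j}$ is an integral weak Jacobi form of weight $0$ and index $4j+1$. Its value at $z=0$ is $12\cdot3^j$, and its signature is $\pm8$. By Theorem \ref{T1} it is not the elliptic genus of any theory of Calabi--Yau type with central charge $24j+6$. For $j=0$ this is the known exclusion of half the $K3$ genus. For $j=1$ we find that the Witten index at central charge $30$ is divisible by $24$, whereas Theorem \ref{grit} gives only $12$.

At central charge $12$ every genus has the form $af_2^2+bf_4$, and Theorem \ref{T1} puts no condition on the integers $a$ and $b$. The coefficient of $q^0\zeta$ is $20a+b$. So Theorem \ref{T2} forces $b$ to be even for an $N=(4,4)$ theory, and the Witten index $144a+6b$ is then divisible by $12$. The Hilbert square of a $K3$ surface has $b=-18$, in agreement with this. The complete intersection $(2,5)\subset\PP^6$ has $b=317$, so no $N=(4,4)$ theory of Calabi--Yau type has its elliptic genus.

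\end{document}
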